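# Uniform asymptotics for the number of partitions of a rectangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p(m,n)$ be the number of multisets of integer-sided rectangles that tile an $m\times n$ rectangle. Gajdzica and Zakarczemny found the leading term of $\log p(n,n)$ and left the non-square case as a conjecture. An asymptotic formula for $p(m,n)$ itself is obtained here, uniformly in $1\le m\le n$. The main step shows that almost every multiset of the correct area, whose members fit individually, tiles the rectangle. Explicit forms of the asymptotic are given, and a sharp threshold is found for the shapes at which $p(m,n)$ asymptotically depends only on the area.

## 1. Introduction

Let $1\le m\le n$ be integers, and put $N=mn$. A *block* of type $(a,b)$, with integers $1\le a\le b$, is an $a\times b$ rectangle. We call $a$ its width and $b$ its length. Let $p(m,n)$ be the number of multisets of blocks that can be arranged, with rotations allowed, to tile the $m\times n$ rectangle. The arrangement is not recorded. For example, $p(2,2)=4$, and $p(1,n)$ is the ordinary partition function.

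This function was introduced by Gajdzica, Visser and Zakarczemny [GVZ], who found an asymptotic formula for $p(2,n)$. Gajdzica and Zakarczemny [GZ, Theorem 1.7] proved that
$$\log p(n,n)\sim \frac{\pi}{\sqrt3}\,n\sqrt{\log n}.\tag{1.1}$$
In [GZ, Remark 5.9] they conjecture asymptotics for non-square rectangles, both when the short side tends to infinity and when it is fixed.

Every block in a tiling has its type in
$$\mathcal B=\{(a,b):1\le a\le m,\ a\le b\le n\}.$$
So $p(m,n)\le q(m,n)$, where $q(m,n)$ counts the multisets of types from $\mathcal B$ with total area $N$. The inequality can be strict: two $2\times2$ blocks and a unit square do not tile the $3\times3$ square. For $y>0$, define
$$\Phi(y)=-\sum_{(a,b)\in\mathcal B}\log\left(1-e^{-ab/y}\right).$$

### 1.1 Results

Our aim is an asymptotic for $p(m,n)$ that holds for every shape. The first theorem is established in Sections 2 and 3 through Lemmas 1–7.

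**Theorem 1.** *Let $\lambda>0$ and $U$ be defined by*
$$\sum_{(a,b)\in\mathcal B}\frac{ab}{e^{ab/\lambda}-1}=N,\qquad U=\sum_{(a,b)\in\mathcal B}\frac{(ab)^2e^{ab/\lambda}}{(e^{ab/\lambda}-1)^2}.$$
*As $n\to\infty$, uniformly in $1\le m\le n$, we have $p(m,n)=q(m,n)[1+O((\log n)^{-1/3})]$ and*
$$p(m,n)=\frac{e^{\Phi(\lambda)+N/\lambda}}{\sqrt{2\pi U}}\left[1+O\left((\log n)^{-1/3}\right)\right].$$

In Section 4 we eliminate $\lambda$. Write $H(x)=\sum_{1\le a\le x}1/a$, and let $\gamma$ be Euler's constant.

**Theorem 2.** *As $n\to\infty$, uniformly in $1\le m\le n$,*
$$\log p(m,n)=\pi\sqrt{\tfrac23\,N\,H\!\left(\min\{m,N^{1/4}\}\right)}\,\left[1+O\left(\frac{\log\log n}{\log n}\right)\right].\tag{1.2}$$
*Uniformly in $n^{2/5}\le m\le n$,*
$$\log p(m,n)=\pi\sqrt{\frac N6\left(\log N-\log\log N+\log\frac{24}{\pi^2}+2\gamma+2\frac{\zeta'(2)}{\zeta(2)}+o(1)\right)}.\tag{1.3}$$

Notice that (1.2) changes form at $m=n^{1/3}$. For thin rectangles there is a formula of Hardy–Ramanujan type.

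**Theorem 3.** *Put $\alpha_m=\pi^2H(m)/6$ and $C_m=(2\pi)^{-m/2}\prod_{a=1}^m a^{a-1/2}(a-1)!$. As $n\to\infty$, uniformly in $1\le m\le n^{1/8}$,*
$$p(m,n)\sim\frac{C_m}{\sqrt{4\pi\alpha_m}}\left(\frac{\alpha_m}{N}\right)^{(m^2+3)/4}\exp\left(2\sqrt{\alpha_mN}\right).$$

Theorems 2 and 3 determine the true asymptotics in both regimes of [GZ, Remark 5.9], and so decide the questions raised there. Formula (1.3) also sharpens (1.1).

Let $R(N)$ count all multisets of blocks with total area $N$, so that $p(m,n)\le R(N)$. In Section 5 we find when this bound is asymptotically attained.

**Theorem 4.** *Fix $0<\varepsilon<1$, and let $n\to\infty$ with $1\le m\le n$. Then*
$$\frac{p(m,n)}{R(N)}\longrightarrow\begin{cases}1,&\text{if }\min\{n,m^2\}\ge(1+\varepsilon)\sqrt{6N\log N}/\pi,\\[2pt] 0,&\text{if }\min\{n,m^2\}\le(1-\varepsilon)\sqrt{6N\log N}/\pi.\end{cases}$$

### 1.2 Motivation and connections to packing problems

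Deciding whether a multiset tiles a rectangle includes bin packing, so one does not expect a usable generating function for $p(m,n)$. The proof of (1.1) in [GZ] bounds $p(n,n)$ above by a count of multisets of given area, and below by products of ordinary partition numbers. Such bounds agree on the logarithmic scale. For an asymptotic formula, one has to tile with almost all of the multisets counted by the upper bound.

The saddle point $\lambda$ shows why this should be possible. A typical multiset contains about $\lambda/(ab)$ blocks of type $(a,b)$ when $ab\le\lambda$. Thus small blocks are plentiful on every scale, and they can absorb the gaps left by the large ones.

We use the logarithmic growth rate for fixed $m$ only as a check, and claim no novelty for it; see [GVZ, GZ]. The conditioning of independent geometric variables is Fristedt's device [F], and Lemma 2 is a standard saddle-point calculation (see [DB]). Lemma 5 is the shelf algorithm of Coffman, Garey, Johnson and Tarjan [CGJT]. Perfect packing theorems in one dimension, for a different distribution of sizes, appear in [C+].

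### 1.3 Basic facts

Throughout, $n$ is large, and implied constants and the constants $c>0$ are absolute unless indicated. We write
$$\ell=\log n,\qquad \omega=(\log \ell)^2,\qquad V(y)=H(\min\{m,\sqrt y\}),\qquad V=V(\lambda).$$

The function $M(y)=\sum_{\mathcal B}ab/(e^{ab/y}-1)$ increases from $0$ to $\infty$, so $\lambda$ is well defined. Put $\Psi(y)=\Phi(y)+N/y$. Since $\Psi'(y)=(M(y)-N)/y^2$, the point $\lambda$ minimizes $\Psi$.

The functions $f(x)=-\log(1-e^{-x})$ and $g(x)=x/(e^x-1)$ decrease on $(0,\infty)$, and each has integral $\zeta(2)$. Also,
$$x^j\sum_{i\ge1}i^{j-1}e^{-ix}\ll e^{-x/2}\qquad(x>0,\ j=1,2,3).\tag{1.4}$$

Let $Z_{a,b}$, for $(a,b)\in\mathcal B$, be independent, with $\mathbb P(Z_{a,b}\ge i)=e^{-iab/\lambda}$ for $i\ge0$. Regard $Z_{a,b}$ as the multiplicity of type $(a,b)$. The total area $S=\sum abZ_{a,b}$ has mean $N$ and variance $U$. Each multiset of area $N$ has probability $e^{-\Psi(\lambda)}$, so
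$$q(m,n)=e^{\Psi(\lambda)}\,\mathbb P(S=N).\tag{1.5}$$
Conditionally on $S=N$, the multiset is uniform among those counted by $q(m,n)$.

If $ab\le\lambda$, then $ab\lceil\lambda/(ab)\rceil\le2\lambda$, and hence
$$\mathbb P(abZ_{a,b}\ge\lambda)\ge e^{-2}>\tfrac1{10}.\tag{1.6}$$

## 2. Basic asymptotics

Let $\mathcal I$ be the set of types in $\mathcal B$ with area in $[\lambda,2\lambda]$. These types account for a fixed proportion of the variance.

**Lemma 1.** *We have $N\asymp V\lambda^2$, $U\asymp V\lambda^3$, $|\mathcal I|\gg V\lambda$, $V\ll\ell$, and $\sqrt n\ll\lambda\ll n/\sqrt\ell$.*

*Proof.* Let $y\ge1$. We have $\sum_{b\ge a}e^{-ab/(4y)}\le(1+4y/a)e^{-a^2/(4y)}$. Summing separately over $a\le\sqrt y$ and $a>\sqrt y$ gives
$$\sum_{\mathcal B}e^{-ab/(4y)}\ll yV(y).\tag{2.1}$$

Suppose also that $y\le n/2$. For each $a\le\min\{m,\sqrt y\}$, the interval $[y/a,2y/a]$ contains at least $y/(2a)$ integers $b$, all satisfying $a\le b\le n$. So at least $yV(y)/2$ types have area in $[y,2y]$. With (1.4) and (2.1), this gives $M(y)\asymp y^2V(y)$.

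Now $M(1)<N<M(n/2)$. The second inequality holds because either $m\le\sqrt n$ or $V(n/2)\gg\ell$. Therefore $1<\lambda<n/2$, and the estimates for $N$, $|\mathcal I|$ and $U$ follow.

Since $V\le H(m)\le m$, we get $V\ll\ell$ and $\lambda^2\gg n$. Finally, $n^2/\lambda^2\asymp nV/m\gg\ell$. This is clear if $m\le\sqrt n$, and otherwise $V\gg\ell$. ∎

**Lemma 2.** *We have $\mathbb P(S=N)=(2\pi U)^{-1/2}[1+O(\lambda^{-1/2})]$. If an event $E$ depends only on the multiplicities of types outside $\mathcal I$, then $\mathbb P(E\mid S=N)\ll\mathbb P(E)$.*

*Proof.* Let $\varphi$ and $\varphi_{\mathcal I}$ be the characteristic functions of $S$ and of $S_{\mathcal I}=\sum_{\mathcal I}abZ_{a,b}$. A type of area $k$, with $x=e^{-k/\lambda}$, contributes a factor of modulus
$$\left(1+\frac{2x(1-\cos k\theta)}{(1-x)^2}\right)^{-1/2}.$$
For a type in $\mathcal I$, this is at most $e^{-c(1-\cos k\theta)}$. Consequently,
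$$|\varphi(\theta)|\le|\varphi_{\mathcal I}(\theta)|\le\begin{cases}e^{-cV\lambda^3\theta^2},&|\theta|\le1/\lambda,\\ e^{-c\lambda},&1/\lambda\le|\theta|\le\pi.\end{cases}\tag{2.2}$$
For the second bound, use the $j\sim\lambda$ types $(1,b)$ in $\mathcal I$. In that range of $\theta$,
$$\Big|\sum_b\cos b\theta\Big|\le\left|\frac{\sin(j\theta/2)}{\sin(\theta/2)}\right|\le(1-c)j.$$

By (1.4) and (2.1),
$$\log\varphi(\theta)=iN\theta-U\theta^2/2+O(V\lambda^4|\theta|^3).$$
Use this in the Fourier inversion formula for $|\theta|\le(V\lambda^4)^{-1/3}$. We obtain $(2\pi U)^{-1/2}$, with relative error $O(V\lambda^4U^{-3/2})=O(\lambda^{-1/2})$. By (2.2), the remaining $\theta$ contribute $O(\exp(-c\lambda^{1/3}))$.

Integrating (2.2) also gives $\max_x\mathbb P(S_{\mathcal I}=x)\ll U^{-1/2}$. On conditioning on the types outside $\mathcal I$, we find $\mathbb P(E,\,S=N)\ll\mathbb P(E)U^{-1/2}$. ∎

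We next describe a typical multiset. Let $T(t)$ be the total length of its blocks of width one and length at most $t$, and let $T=T(n)$. Put
$$W=\sum_{(a,b)\in\mathcal B,\ a\ge2}\left(\frac{m}{\lfloor m/a\rfloor}-a\right)bZ_{a,b}.$$
This measures the area wasted when blocks of width $a$ are stacked $\lfloor m/a\rfloor$ high.

Call the rectangle *thin* if $m\le n/\ell^{10}$, and *thick* otherwise. In the thick case, Lemma 1 gives
$$\lambda\sqrt\ell\ll n\ll\lambda\ell^{11/2},\tag{2.3}$$
and we use the further notation
$$B=\lambda\omega,\qquad A=\sqrt\lambda/\ell^{3},\qquad s_a=\max\{a,\lceil\ell^2\rceil\},\qquad\mu_a=\lambda/a.$$
A block is *long* if its length exceeds $B$. A block of width $2\le a\le A$ that is not long is *spare* if $b<s_a$ or $2s_a\le b<8s_a$, and is *ordinary* otherwise. For these widths, $s_a\le A\le\mu_a/\ell^6$.

**Lemma 3.** *All but a proportion $O(\ell^{-1/3})$ of the multisets counted by $q(m,n)$ have the following properties.*

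1. *No block has area greater than $\lambda\ell^2$.*
2. *$T(t)>\ell^{-2/5}\lambda t$ for integers $1\le t<\lambda$, and $T(t)\ge\lambda^2/20$ for $t\ge\lambda$.*
3. *$T=(\zeta(2)+o(1))\lambda^2$ and $W\le0.85\,\zeta(2)\lambda^2$.*

*In the thick case, they also have the following properties.*

4. *The widths of the long blocks sum to at most $\lambda e^{-\omega/2}$.*
5. *The spare blocks and the blocks of width greater than $A$ have total area $O(\lambda^2\log\ell)$.*
6. *Let $2\le a\le A$, $s=s_a$ and $\mu=\mu_a$. Among the blocks of width $a$:*
   - *(a) the total length is at most $10\mu^2$;*
   - *(b) for each integer $t\ge2s$, the ordinary blocks of length at most $t$ have total length at least $\mu\min\{t,\mu\}/100$;*
   - *(c) for each integer $8s\le d<10s$, there are at least $\mu/400$ disjoint pairs of spare blocks, each pair having total length $d$.*

*Proof.* Call an event *negligible* if its probability is $O(e^{-c\ell^2})$. Since $U\le n^{O(1)}$, a union of $n^{O(1)}$ negligible events remains negligible after conditioning on $S=N$.

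*Property 1.* At most $k$ types have area $k$. So the probability of failure is at most $\sum_{k>\lambda\ell^2}ke^{-k/\lambda}$, which is negligible.

*Property 2.* By (1.6) and Hoeffding's inequality, $T(t)\ge\lambda t/10$ with probability at least $1-e^{-ct}$, for each integer $1\le t<\lambda$. We use this for all $\omega\le t<\lambda$. The largest such $t$ gives the assertion for $t\ge\lambda$.

For $t<\omega$, it is enough that $Z_{1,1}>\ell^{-2/5}\lambda\omega$. This fails with probability $O(\ell^{-2/5}\omega)$. The total probability of failure is therefore $O(\ell^{-1/3})$. Only types of area less than $\lambda$ are involved, so Lemma 2 applies.

*Property 3.* Consider any sum $X=\sum w_{a,b}Z_{a,b}$ with $0\le w_{a,b}\le ab$. By (1.4) and (2.1), for $|\theta|\le1/(2\lambda)$,
$$\log\mathbb Ee^{\theta(X-\mathbb EX)}\ll\theta^2V\lambda^3.$$
Taking $\theta=\pm c\lambda^{-5/4}/V$ shows that
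$$\text{the event }|X-\mathbb EX|\ge\lambda^{7/4}\text{ is negligible.}\tag{2.4}$$

Now $\mathbb ET=\lambda\sum_{b\le n}g(b/\lambda)\sim\zeta(2)\lambda^2$, because $\lambda$ and $n/\lambda$ tend to infinity. Since $g$ decreases, the expected area of the blocks of width $a$ is at most $\zeta(2)\lambda^2/a$. Write $m=ka+r$ with $0\le r<a$. Then
$$\mathbb EW\le\zeta(2)\lambda^2\sum_{a=2}^m\frac{r}{a(m-r)}.$$

We split this sum according to $k$.

- The terms with $k=1$ are $r/(m-r)^2$, with $r\le(m-1)/2$. By convexity, they sum to at most $\int_0^{1/2}x(1-x)^{-2}dx=1-\log2$.
- The terms with $k=2$ are $2r/(m-r)^2\le9r/(2(m+1)^2)$. Here $r\le(m-2)/3$ and $r\equiv m\pmod2$, so these values of $r$ sum to at most $(m+1)^2/36$. The terms contribute at most $1/8$.
- The terms with $k\ge3$ are at most $1/(m-a+1)$, with $a\le m/3$. They contribute at most $\log(3/2)$.

The total is less than $0.84$. Applying (2.4) to $T$ and $W$ proves property 3.

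*Property 4.* The expected sum of these widths is $\ll\sum_{a\ge1}(a+\lambda)e^{-a\omega}\ll\lambda e^{-\omega}$. Long blocks lie outside $\mathcal I$, so Markov's inequality and Lemma 2 apply.

*Property 5.* The widths $A<a\le\sqrt\lambda$ have expected area $O(\lambda^2\log\ell)$. The widths $a>\sqrt\lambda$ have expected area $O(\lambda^2)$, as in the proof of (2.1). There are $O(A^2)$ spare types, each of expected area at most $\lambda$. Now use (2.4).

*Property 6.* Let $X_a=\sum_babZ_{a,b}$. Then
$$\mathbb Ee^{X_a/(2\lambda)}\le\exp\Big(\sum_{b\ge1}f\big(b/(2\mu)\big)\Big)\le e^{2\zeta(2)\mu}.$$
So $\mathbb P(X_a>10\lambda\mu)\le e^{-\mu}$, which is negligible. This proves (a).

For $2s\le t\le\mu$, at least $t/8$ of the lengths up to $t$ are ordinary. By (1.6), each of them contributes total length at least $\mu$ with probability at least $e^{-2}$. Since $t\ge\ell^2$, Hoeffding's inequality gives a total of at least $\mu t/80$ outside a negligible event. Taking $t=\lfloor\mu\rfloor$ handles all larger $t$. This proves (b).

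For (c), let $2s\le b<4s$, so that $4s<d-b<8s$. By (1.6), both $Z_{a,b}$ and $Z_{a,d-b}$ are at least $\mu/(8s)$ with probability at least $e^{-4}>1/100$. These $2s$ events are independent. Outside a negligible event, at least $s/50$ of them occur, which supplies $\mu/400$ disjoint pairs. ∎

## 3. A uniform asymptotic

We show that every multiset with the properties in Lemma 3 tiles the rectangle. Draw the rectangle as $m$ unit rows of length $n$, and place all blocks with their lengths horizontal. The plan is to place the wider blocks so that the uncovered region consists of few horizontal segments, called *gaps*. The blocks of width one then fill the gaps.

The first tool is one-dimensional.

**Lemma 4.** *Take a finite multiset of pieces of positive integer lengths, and let $L(t)$ be the total length of the pieces of length at most $t$. Open gaps of integer lengths one at a time. Whenever a piece is inserted, choose the longest unused piece that fits in the current gap.*

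*(i) If at some moment $K$ gaps have been opened and the shortest unused piece has length $t+1$, then $L(t)\le Kt$.*

*(ii) Suppose that $K$ gaps have the same total length as the pieces. If $L(t)>Kt$ for every integer $t\ge1$ below the length of the longest piece, then the pieces fill the gaps exactly.*

*Proof.* In (i), every piece of length at most $t$ has been used, while a piece of length $t+1$ has been available throughout. So a piece of length at most $t$ was inserted only when the current gap had free length at most $t$. Each gap therefore holds total length at most $t$ of such pieces.

For (ii), fill each gap as far as possible before opening the next. Suppose that a gap is left with positive free length. Some piece is unused, since the total lengths agree. The shortest unused piece does not fit, so its length is $t+1\ge2$. This contradicts (i). ∎

For the second tool, sort a collection of blocks by decreasing width. Lay them from left to right on a shelf of length $w$, starting a new shelf above it whenever the next block does not fit. The height of a shelf is the width of its first block.

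**Lemma 5.** *Suppose that the blocks have widths at most $h$, lengths at most $\rho<w$, and total area $\sigma$. Then every row of the shelves has at most one gap, and every shelf but the last carries total length greater than $w-\rho$. The total height is at most $h+\sigma/(w-\rho)$.*

*Proof.* The widths decrease along a shelf, so the covered part of each row is an initial segment. A shelf is closed only when its free length is less than $\rho$. Its blocks are at least as wide as the next shelf is high. Hence the area on a closed shelf is at least $w-\rho$ times the height of the next shelf. Summing over the shelves gives the last assertion. ∎

**Lemma 6.** *In the thin case, a multiset of area $N$ with properties 1–3 tiles the rectangle.*

*Proof.* Put $\kappa=\lceil\ell^2\rceil$ and $\rho=\lceil\lambda\ell^2\rceil$. By property 1, all lengths are at most $\rho$. By Lemma 1,
$$m/\lambda\asymp\sqrt{mV/n}\ll\ell^{-9/2}.\tag{3.1}$$
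We place the blocks of width at least two in vertical sections of height $m$, omitting any empty section.

For $1\le k\le\kappa$, let $L_k$ be the total length of the blocks with $a\ge2$ and $\lfloor m/a\rfloor=k$. Put them on shelves of length $w_k=\lceil L_k/k\rceil+\rho$. By Lemma 5, at most $k$ shelves are used. Each has height at most $m/k$, so they fit in height $m$.

The other blocks with $a\ge2$ have width at most $m/\kappa$. Let their area be $\sigma$. By Lemma 5, they fit in height $m$ on shelves of length
$$w_0=\left\lceil\frac{\sigma}{m(1-1/\kappa)}\right\rceil+\rho.$$

The blocks with $a\ge2$ have total area $N-T$. Therefore
$$m\sum_kw_k\le N-T+W+\frac{2N}{\kappa}+m(\kappa+1)(\rho+1).$$
The last two terms are $o(\lambda^2)$, by Lemma 1 and (3.1). Property 3 now shows that the right side is less than $N$. So the sections fit side by side in the rectangle.

The uncovered region splits into $K\le m(\kappa+2)$ gaps, of total length $T$. By (3.1), $K\ll\lambda\ell^{-5/2}$ and $K\rho=o(\lambda^2)$. Property 2 gives $T(t)>Kt$ for $1\le t\le\rho$. By Lemma 4(ii), the blocks of width one complete the tiling. ∎

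When $m$ is close to $n$, even one gap per row is too many for this argument: we have $m\asymp\lambda\sqrt\ell$, and typically only about $\lambda$ unit squares. We therefore fill most rows exactly before using the blocks of width one.

**Lemma 7.** *In the thick case, a multiset of area $N$ with properties 1–6 tiles the rectangle.*

*Proof.* Fix $2\le a\le A$, and write $s=s_a$ and $\mu=\mu_a$. We fill strips of height $a$ and length $n$, one after another.

In a new strip, reserve the last $8s$ units. Insert ordinary blocks in the remaining part by the rule of Lemma 4, until that part has free length less than $2s$. The whole strip then has free length $d$ with $8s\le d<10s$. Close it with two spare blocks of total length $d$. Stop when no ordinary block remains, leaving at most one unfinished strip.

We check that this procedure cannot get stuck. By property 6(a), at any time the number $J$ of strips opened satisfies
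$$J\le1+10\mu^2/n=o(\mu).$$
At most $2J$ spare blocks have been used. So one of the $\mu/400$ disjoint pairs in property 6(c) is intact, and a strip can always be closed.

Suppose instead that the unreserved part has free length at least $2s$, that ordinary blocks remain, and that none of them fits. Let the shortest have length $t+1$. Then $2s\le t<B$. Lemma 4(i) and property 6(b) give
$$\mu\min\{t,\mu\}/100\le Jt.$$
For $t\le\mu$, this contradicts $J=o(\mu)$. For $t>\mu$, it contradicts
$$Jt\le B+10\mu^2B/n=o(\mu^2),$$
which follows from $\mu^2\ge\lambda\ell^6$ and (2.3).

Carry out the procedure for every $2\le a\le A$. The unfinished strips occupy at most $A^2$ rows in all.

Next, give every long block, including those of width one, its own strip of length $n$. By property 4, these strips occupy at most $\lambda e^{-\omega/2}$ rows.

Then put the unused spare blocks, and all blocks of width greater than $A$, on shelves of length $n$. By property 1, their widths are at most $h=\sqrt\lambda\,\ell$ and their lengths are at most $\rho=\sqrt\lambda\,\ell^5$. In particular, none of them is long. By property 5, their area is $\sigma\ll\lambda^2\log\ell$.

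Stack all the strips and shelves. By Lemma 5 and (2.3), the uncovered area within the stack is at most
$$nA^2+n\lambda e^{-\omega/2}+nh+\frac{\sigma\rho}{n-\rho}=o(\lambda^2).$$
The covered area is $N-T(B)$, and $T(B)\ge\lambda^2/20$ by property 2. So the stack has area less than $N$, and it fits in the rectangle.

The uncovered part of the rectangle has area $T(B)$. It contains at most $T/n$ empty rows. Every row has at most one gap, and the finished strips have none. By property 3 and (2.3), the number of gaps satisfies
$$K\le A^2+\lambda e^{-\omega/2}+h+\frac{\sigma}{n-\rho}+\frac Tn\ll\frac{\lambda\log\ell}{\sqrt\ell}.$$
Thus $K\le\lambda\ell^{-2/5}$ and $KB=o(\lambda^2)$. Property 2 gives $T(t)>Kt$ for $1\le t\le B$. By Lemma 4(ii), the remaining blocks fill the gaps. ∎

Lemmas 3, 6 and 7 give $p(m,n)=q(m,n)[1+O(\ell^{-1/3})]$. Together with (1.5) and Lemma 2, this proves Theorem 1.

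## 4. More explicit asymptotics

By Theorem 1, $\log p(m,n)=\Psi(\lambda)+O(\ell)$. Since $\lambda$ minimizes $\Psi$, it is enough to estimate $\Phi(y)$ for $y\asymp\lambda$.

*Proof of Theorem 2.* Put $G=H(\min\{m,N^{1/4}\})$. Lemma 1 gives $\log\sqrt\lambda=\frac14\log N+O(\log\ell)$. Hence $G\asymp V$, and $y_0=\sqrt{N/(\zeta(2)G)}$ satisfies $y_0\asymp\lambda$.

Let $y\asymp\lambda$. Since $f$ decreases,
$$\frac ya\int_{a^2/y}^{an/y}f(x)\,dx\le\sum_{b=a}^nf(ab/y)\le\frac{\zeta(2)y}{a}.$$
We have $\int_0^xf\ll\sqrt x$ for $x\le1$, and $\int_x^\infty f\ll e^{-x}$ for $x\ge1$. The widths $a>\sqrt y$, if there are any, contribute $O(y)$. So
$$\Phi(y)=\zeta(2)yV(y)+O\left(\sqrt y\,\min\{m,\sqrt y\}+ye^{-n/y}\right).$$

If $m\le n^{1/8}$, then $V(y)=G$ and the error is $O(yn^{-1/8})$. Otherwise, $G\gg\ell$ and $V(y)=G+O(\log\ell)$. In both cases,
$$\Phi(y)=\zeta(2)Gy\left[1+O(\ell^{-1}\log\ell)\right].$$
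The arithmetic–geometric mean inequality bounds $\Psi(\lambda)$ below, and $\Psi(\lambda)\le\Psi(y_0)$ bounds it above. This proves (1.2).

For (1.3), let $\Phi_\infty$ be defined like $\Phi$, but with all types allowed. By Dirichlet's divisor estimate, the number of types of area at most $x$ is
$$\nu(x)=\tfrac12\left(x\log x+(2\gamma-1)x\right)+O(\sqrt x).$$
Partial summation, with $\int_0^\infty u^{z-1}(e^u-1)^{-1}du=\Gamma(z)\zeta(z)$, gives
$$\Phi_\infty(y)=\int_0^\infty\frac{\nu(yu)}{e^u-1}\,du=\frac{\pi^2}{12}\,y(\log y+c_0)+O(\sqrt y),\qquad c_0=\gamma+\frac{\zeta'(2)}{\zeta(2)}.\tag{4.1}$$

The types outside $\mathcal B$ have area greater than $z=\min\{n,m^2\}$. If $m\ge n^{2/5}$ and $y\asymp\lambda$, then $z/y\gg\sqrt\ell$. By (2.1) with all types allowed,
$$\Phi_\infty(y)-\Phi(y)\ll y\ell e^{-z/(2y)}=o(y).$$

Put
$$y_1=\sqrt{24N/(\pi^2\log N)}.$$
We have $\lambda\asymp y_1$, and $\Phi(y)\sim(\pi^2/24)\,y\log N$ for $y\asymp y_1$. Since $\lambda$ minimizes $\Psi$, it follows that $\lambda\sim y_1$. For $y\sim y_1$, formula (4.1) gives
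$$\Psi(y)=\frac{\pi^2}{12}\,y\left(\log y_1+c_0+o(1)\right)+\frac Ny.$$
Minimizing as before, we obtain $\Psi(\lambda)=\pi\sqrt{N(\log y_1+c_0+o(1))/3}$. This is (1.3). ∎

*Proof of Theorem 3.* Here $y_0=\sqrt{N/\alpha_m}\asymp\lambda$, and $m^4/\lambda=o(1)$. The transformation law of the Dedekind eta function gives
$$\sum_{b\ge1}f(bx)=\frac{\zeta(2)}x+\frac12\log\frac x{2\pi}+O(x)\qquad(0<x\le1).$$
Apply this with $x=a/y$, where $y\asymp\lambda$. The terms $b>n$ are exponentially small, and
$$\sum_{b<a}f(ab/y)=(a-1)\log(y/a)-\log(a-1)!+O(a^3/y).$$
Subtracting these terms and summing over $a\le m$, we get
$$\Phi(y)=\alpha_my-\tfrac12m^2\log y+\log C_m+o(1).$$

With $y=y_0e^u$, this becomes
$$\Psi(y)=2\alpha_my_0\cosh u-\tfrac12m^2u-\tfrac12m^2\log y_0+\log C_m+o(1).$$
Now
$$2\alpha_my_0(\cosh u-1)-\tfrac12m^2u\ \ge\ \alpha_my_0u^2-\tfrac12m^2u\ \ge\ -\frac{m^4}{16\alpha_my_0}=o(1).$$
Since $\Psi(\lambda)\le\Psi(y_0)$, we conclude that $\lambda\sim y_0$ and
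$$e^{\Psi(\lambda)}\sim C_m\,y_0^{-m^2/2}\,e^{2\sqrt{\alpha_mN}}.$$

Finally, $x^2e^x/(e^x-1)^2$ decreases from $1$ and has integral $2\zeta(2)$. So the blocks of width $a$ contribute $(2\zeta(2)+o(1))\lambda^3/a$ to $U$, uniformly in $a\le m$. Thus $U\sim2\alpha_my_0^3$, and Theorem 1 gives the result. ∎

## 5. The maximal shapes

In this section we prove Theorem 4. By Theorem 1, we may replace $p(m,n)$ by $q(m,n)$. The ratio $q(m,n)/R(N)$ is the probability that a uniform multiset of area $N$ contains no *forbidden* type, that is, no type with $a>m$ or $b>n$.

We now use the independent model with all types allowed, and let $\lambda$ denote its saddle point. The proofs in Section 2 still give $N\asymp V\lambda^2$, $U\asymp V\lambda^3$ and Lemma 2, now with $V=H(\sqrt\lambda)$. As in Section 4, (4.1) gives $\lambda\sim y_1$. Hence
$$\lambda\log\lambda\sim\sqrt{6N\log N}/\pi.$$

Under the first hypothesis of Theorem 4, every forbidden type has area greater than $z=(1+\varepsilon/2)\lambda\log\lambda$. There are $k^{o(1)}$ types of area $k$. So the probability that a forbidden type occurs is at most
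$$\sum_{k>z}k^{o(1)}e^{-k/\lambda}=\lambda^{-\varepsilon/2+o(1)}.$$
These types lie outside $\mathcal I$. By Lemma 2, the conditional probability also tends to zero.

Under the second hypothesis, $\min\{n,m^2\}\le z$, where now $z=(1-\varepsilon/2)\lambda\log\lambda$.

- If $n\le z$, the types $(1,b)$ with $z<b\le z+\lambda$ are forbidden.
- If $m^2\le z$, the types with $\sqrt z<a\le b\le\sqrt{z+\lambda}$ are forbidden.

In either case, we have $\gg\lambda/\log\lambda$ forbidden types outside $\mathcal I$. They occur independently, each with probability at least $e^{-1}\lambda^{-1+\varepsilon/2}$. The probability that none occurs is at most $\exp(-c\lambda^{\varepsilon/2}/\log\lambda)$. Another application of Lemma 2 completes the proof. ∎

Thus every shape in the first range asymptotically maximizes $p(m,n)$ among rectangles of its area. The square lies in the second range. For instance, if $N=4^j$ and $m=2^{\lfloor3j/4\rfloor}$, then $p(2^j,2^j)=o(p(m,N/m))$.

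## 6. Verifications

For $m=1,2,3$, Theorem 3 reads
$$p(1,n)\sim\frac{e^{\pi\sqrt{2n/3}}}{4\sqrt3\,n},\qquad p(2,n)\sim\frac{\pi\,2^{1/4}}{32\,n^{7/4}}\,e^{\pi\sqrt{2n}},\qquad p(3,n)\sim\frac{11^{5/2}\pi^3}{32\cdot3^{11/2}\,n^3}\,e^{\pi\sqrt{11n/3}}.$$
The first is the formula of Hardy and Ramanujan [HR], and the second agrees with [GVZ]. At $m=n$, both (1.2) and (1.3) recover (1.1). We have not tried to optimize the error term in Theorem 1.
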